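\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{unremark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Ant}{\mathrm{Ant}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bth}{\boldsymbol\theta}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\title{Homothetic Copies of Cubes and Lattice Polytopes}
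\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(F_X(N)\) be the largest number of positive homothetic copies of a finite configuration \(X\subset\R^d\) in a set of \(N\) points. We prove that the vertex set of the cube satisfies
\[
F_{[0,1]^d}(n^d)=\sum_{j=1}^{n-1}j^d
\]
for all \(d\) and \(n\), and that for \(d,n\ge2\) only grids attain this value. The formula was known for \(d\le3\).

For configurations with a regular unimodular triangulation, we replace the error \(O(N)\) in Mou's asymptotic formula by an explicit oscillating term in the upper bound. This term is sharp infinitely often, and for all \(N\) when some facet contains only \(d\) points of \(X\). We also disprove Mou's conjecture that every poset has an effective binomial barcode.
\end{abstract}
\maketitle

\section{Introduction}
Let \(X\subset\R^d\) be a finite set whose affine hull is \(\R^d\). A \emph{copy} of \(X\) in \(S\subset\R^d\) is a pair \((\bt,\lambda)\in\R^d\times(0,\infty)\) with \(\bt+\lambda X\subseteq S\). We denote by \(F_X(N)\) the maximum number of copies in an \(N\)-point set. A polytope in the subscript stands for its vertex set.

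The order of growth \(N^{1+1/d}\) for cubes is due to van Kreveld and de Berg~\cite{KB}, and the upper bound \(O_X(N^{1+1/d})\) for general \(X\) to Elekes and Erd\H{o}s~\cite{EE}. Recently Mou~\cite{Mou} found \(F_X\) exactly for simplices and for the square, where the formula confirms constructions of Kurz~\cite{Kurz}. Mou also proved \(F_{[0,1]^3}(n^3)=\sum_{j<n}j^3\). The recursive method used there does not reach the four-dimensional cube \cite[Proposition~6.4]{Mou}, and for \(d\ge4\) the value of \(F_{[0,1]^d}(n^d)\) was known only up to \(O_d(n^d)\).

Our main result settles every dimension. For \(x\ge0\), put
\[
H_d(x)=\sum_{j\ge1}(x-j)_+^d,\qquad\text{where }s_+=\max\{s,0\}.
\]

\begin{theorem}\label{thm:cube}
For all \(d\ge1\) and \(N\ge0\), we have \(F_{[0,1]^d}(N)\le H_d(N^{1/d})\). Consequently,
\[
F_{[0,1]^d}(n^d)=\sum_{j=1}^{n-1}j^d\qquad(d,n\ge1).
\]
If \(d,n\ge2\), the sets of \(n^d\) points attaining this value are exactly the homothetic images of \(\{1,\ldots,n\}^d\).
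\end{theorem}

We next consider general configurations, translated so that \(\mathbf 0\in X\). Write \(Q=\conv X\), and let \(\Lambda\) be the group generated by \(X\). A triangulation of \(Q\) with vertices in \(X\) is \emph{regular} if, for some \(w:X\to\R\), the affine function interpolating \(w\) at the vertices of any maximal simplex is smaller than \(w\) at the remaining points of \(X\). It is \emph{unimodular} if \(\Lambda\) is a lattice and every maximal simplex has volume \(\det\Lambda/d!\). Given a regular unimodular triangulation with \(e\) maximal simplices, Mou~\cite[Theorem~1.1]{Mou} showed that
\begin{equation}\label{eq:mou}
F_X(N)=\gamma N^{1+1/d}+O_X(N),\qquad \gamma=\frac{(d!/e)^{1/d}}{d+1}.
\end{equation}
To describe the next term, let \(d\ge2\), let \(\{s\}\) be the fractional part of \(s\), and set
\begin{gather*}
\psi(s)=\{s\}-\{s\}^{d/(d-1)},\qquad
\sigma(N)=e\left(\frac{d!N}{e}\right)^{1/d}+\frac{e(d-1)}2,\\
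G(N)=\gamma N^{1+1/d}-\frac N2-\frac Ne\,\psi(\sigma(N)).
\end{gather*}

\begin{theorem}\label{thm:second}
Let \(d\ge2\), and suppose that \(X\) has a regular triangulation with \(e\) maximal simplices. Then
\[
F_X(N)\le G(N)+O_X(N^{1-1/d}).
\]
If the triangulation is also unimodular, then \(F_X(N)=G(N)+O_X(N^{1-1/d})\)
\begin{enumerate}
\item for \(N=|mQ\cap\Lambda|\), \(m\ge1\);
\item for every \(N\), provided that some facet of \(Q\) contains only \(d\) points of \(X\).
\end{enumerate}
\end{theorem}

The function \(\psi\) is nonnegative, the values \(\sigma(N)\) are dense modulo one, and in case (i) they approach integers (see Section~\ref{sec:second}). Hence the error in \eqref{eq:mou} always oscillates on the scale \(N\).

\begin{introcorollary}
If \(d\ge2\) and \(X\) has a regular unimodular triangulation, then
\[
\liminf_{N\to\infty}\frac{F_X(N)-\gamma N^{1+1/d}}N
<\limsup_{N\to\infty}\frac{F_X(N)-\gamma N^{1+1/d}}N=-\frac12.
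\]
\end{introcorollary}

The cube is the order polytope~\cite{StanleyPoset} of an antichain. For a poset \(P\) on \(\{1,\ldots,d\}\), the order polytope \(O(P)\) consists of the \(\bx\in[0,1]^d\) with \(x_i\le x_j\) for all \(i<_Pj\), and we write \(F_P=F_{O(P)}\). Let \(\Omega_P^\circ(n)\) be the number of strictly order-preserving maps \(P\to\{1,\ldots,n\}\), and let \(\widehat\Omega_P^\circ(n)=\sum_{q=0}^{n-1}\Omega_P^\circ(q)\). Mou attaches to \(P\) certain sequences \(a\), called binomial barcodes, with functions \(B_a\), and calls \(a\) \emph{effective} if \(F_P\le B_a\) everywhere. Conjecture~1.4 of \cite{Mou} asserts that an effective barcode exists whenever \(|P|\ge2\). By \cite[Theorem~1.2]{Mou}, this would give
\begin{equation}\label{eq:endpoint}
F_P(\Omega_P^\circ(n))=\widehat\Omega_P^\circ(n)\qquad(n\ge0).
\end{equation}
Theorem~\ref{thm:cube} proves \eqref{eq:endpoint} for antichains. For general posets it is false, even for large \(n\). Below, \(\Ant_j\) and \(\Ch_j\) are the \(j\)-element antichain and chain.

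\begin{theorem}\label{thm:false}
The poset \(\Ant_2\sqcup\Ch_4\) has no effective barcode. For \(P=\Ant_2\sqcup\Ch_6\),
\[
F_P(\Omega_P^\circ(n))\ge\widehat\Omega_P^\circ(n)+8\qquad(n\ge7).
\]
\end{theorem}

For the cube at other cardinalities we propose the following. Order the points \(\mathbf z\in\Z_{\ge0}^d\) by the colex order of the sets \(\{dz_i+i:1\le i\le d\}\). This order, used by Frankl, F\"uredi and Kalai~\cite{FFK} for colored complexes, enlarges a grid one facet at a time.

\begin{conjecture}\label{conj:all}
For all \(d\) and \(N\), the first \(N\) points in this order attain \(F_{[0,1]^d}(N)\).
\end{conjecture}

\begin{unremark}
The case \(d=2\) is in \cite{Mou}, and Theorem~\ref{thm:cube} is the case \(N=n^d\). We do not prove the conjecture in general, nor do we decide whether every antichain has an effective barcode.
\end{unremark}

The bound in Theorem~\ref{thm:cube} is an analogue of Lov\'asz's real-parameter form of the Kruskal--Katona theorem \cite[Exercise~13.31(b)]{Lovasz}. Its proof counts the copies meeting an extreme layer in two ways, by a facet and by an opposite vertex. This idea comes from Mou's treatment of the simplex. For cubes, deleting whole layers is too coarse, so we give the extreme layers fractional weights and study a maximizer. Fractional relaxations of discrete isoperimetric problems appear in work of Bollob\'as and Leader~\cite{BL}. The proof of Theorem~\ref{thm:second} refines the partition argument of \cite[Theorem~3.4]{Mou}. Without a unimodular triangulation, even the leading coefficient for \(X=\{0,1,3\}\) appears to be unknown; see Korsky~\cite{Korsky}.

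\section{Homothetic copies of cubes}\label{sec:cube}

In this section a \emph{cube} is a set \(\bt+\lambda\{0,1\}^d\) with \(\lambda>0\), and \(c(S)\) is the number of cubes contained in \(S\). The function \(H_d\) is continuous, vanishes on \([0,1]\), and increases strictly on \([1,\infty)\). It satisfies
\begin{equation}\label{eq:H}
H_d(y+1)=H_d(y)+y^d,\qquad H_d'=dH_{d-1}\quad(d\ge2).
\end{equation}

A \emph{ranking} of a finite set \(S\subset\R^d\) is a map \(\rho:S\to\Z^d\) such that \(\rho_i(\bp)<\rho_i(\mathbf q)\) if and only if \(p_i<q_i\). The ranks need not be consecutive. For a box \(U=\prod_i[\alpha_i,\beta_i]\) and \(\bth\in[0,1)^d\), put
\begin{gather*}
S(U,\bth)=\{\bp\in S:\rho(\bp)+\bth\in U\},\\
V(U)=\int_{[0,1)^d}|S(U,\bth)|\,d\bth,\qquad
C(U)=\int_{[0,1)^d}c(S(U,\bth))\,d\bth.
\end{gather*}
Both \(V\) and \(C\) are continuous in the endpoints of \(U\), and
\begin{equation}\label{eq:V}
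V(U)=\sum_{\bp\in S}\vol\bigl(U\cap(\rho(\bp)+[0,1)^d)\bigr).
\end{equation}

\begin{definition}
Let \(0\le\tau\le1\). Boxes \(U=\prod_i[\alpha_i,\beta_i]\) and \(U'=\prod_i[\alpha_i',\beta_i']\) form a \(\tau\)-pair if \(U'\subseteq U\) and \(\beta_i'-\alpha_i'=\beta_i-\alpha_i-\tau\) for every \(i\). Sides of length zero are allowed.
\end{definition}

The induction on \(d\) is carried by the following statement.

\begin{proposition}\label{prop:pair}
For every ranked finite set \(S\subset\R^d\) and every \(\tau\)-pair \((U,U')\),
\[
C(U)\le H_d\bigl(V(U')^{1/d}+\tau\bigr).
\]
\end{proposition}

\begin{lemma}\label{lem:shell}
If \((U,U')\) is a \(1\)-pair, then \(C(U)\le C(U')+V(U')\).
\end{lemma}
\begin{proof}
Let \(\theta_i'\) be the fractional part of \(\theta_i+\alpha_i'-\alpha_i\). The map \(\bth\mapsto\bth'\) preserves measure. The ranks admitted in direction \(i\) by \((U,\bth)\) form the set \(J_i=\Z\cap[\alpha_i-\theta_i,\beta_i-\theta_i]\). Those admitted by \((U',\bth')\) form
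\[
\Z\cap[\alpha_i-\theta_i,\beta_i-\theta_i-1]\quad\text{or}\quad
\Z\cap[\alpha_i-\theta_i+1,\beta_i-\theta_i].
\]
Thus either the largest or the smallest element of \(J_i\) is deleted.

To a cube in \(S(U,\bth)\) assign the vertex \(\bv\) whose \(i\)th coordinate is the lower one if the largest element of \(J_i\) is deleted, and the upper one otherwise. Then \(\bv\in S(U',\bth')\). Among the cubes with a given \(\bv\), only the largest can use a deleted rank. Hence
\[
c(S(U,\bth))\le c(S(U',\bth'))+|S(U',\bth')|,
\]
and we integrate over \(\bth\).
\end{proof}

\begin{lemma}\label{lem:positive}
If \((U,U')\) is a \(\tau\)-pair with \(\tau<1\) and \(C(U)>0\), then \(V(U')>(1-\tau)^d\).
\end{lemma}
\begin{proof}
Some cube lies in \(S(U,\bth)\) for a set of \(\bth\) of positive measure. Let \(r<r'\) be its two ranks in direction \(i\). There are \(s<s'\) in \([0,1)\) with \(\alpha_i\le r+s\) and \(r'+s'\le\beta_i\). So \([\alpha_i,\beta_i]\) meets \([r,r+1)\cup[r',r'+1)\) in length at least \(1-s+s'>1\), and \([\alpha_i',\beta_i']\) meets it in length greater than \(1-\tau\). By \eqref{eq:V}, the vertices of this cube contribute more than \((1-\tau)^d\) to \(V(U')\).
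\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Let \(d=1\). As \(\theta\) runs through \([0,1)\), at most one point enters \(S(U,\theta)\) and at most one leaves. Thus \(|S(U,\theta)|\) takes its values among two consecutive integers. Since \(H_1\) interpolates \(\binom m2\) linearly between integers, \(C(U)=H_1(V(U))\). By \eqref{eq:V}, we have \(V(U)\le V(U')+\tau\), and the claim follows.

Now let \(d\ge2\), assume the proposition in dimension \(d-1\), and suppose that it fails for \(S\). Then there are a real \(\kappa>1\) and an integer \(R\) such that
\[
\Psi(U,U')=C(U)-\kappa H_d\bigl(V(U')^{1/d}+\tau\bigr)
\]
is positive for some pair in \([-R,R]^d\). These pairs, with \(\tau\) varying over \([0,1]\), form a compact set. Among the maximizers of \(\Psi\), choose one for which the sum of the side lengths of \(U\) is smallest. Put \(y=V(U')^{1/d}\).

\medskip\noindent\textbf{Step 1.} \emph{We have \(\tau<1\) and \(y+\tau>1\).}
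If \(\tau=1\), then Lemma~\ref{lem:shell} and \eqref{eq:H} give
\[
\Psi(U,U')\le C(U')+y^d-\kappa\bigl(H_d(y)+y^d\bigr)\le\Psi(U',U'),
\]
contrary to the minimal choice of \(U\). So \(\tau<1\), and Lemma~\ref{lem:positive} gives \(y>1-\tau\). In particular, all sides of \(U'\) have positive length.

\medskip\noindent\textbf{Step 2.} \emph{We may assume that \(\lfloor\alpha_i\rfloor=\lfloor\alpha_i'\rfloor\) for every \(i\).}
This says that \((\alpha_i,\alpha_i']\) contains no integer. Suppose that it contains an integer \(l\). We treat each such direction separately.

\noindent\textbf{Case i.} \([\beta_i',\beta_i)\) contains no integer. Negate the \(i\)th coordinate of \(S\), \(U\) and \(U'\), and replace \(\rho_i\) by \(-\rho_i-1\). The substitution \(\theta_i\mapsto1-\theta_i\) shows that \(V\) and \(C\) are preserved, and the desired condition now holds.

\noindent\textbf{Case ii.} \([\beta_i',\beta_i)\) contains an integer \(m\). Put \(b=(l-\alpha_i)+(\beta_i-m)\), so that \(b\le\tau<1\). Replace the \(i\)th side of \(U\) by
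\[
[l-s,\;m+b-s],\qquad 0\le s\le b.
\]
This gives \(\tau\)-pairs in \([-R,R]^d\) with the same \(U'\) and the same side lengths. The ranks \(l,\ldots,m-1\) are always admitted. The rank \(l-1\) is admitted when \(\theta_i\ge1-s\), and the rank \(m\) when \(\theta_i\le b-s\). These two events are disjoint, so \(C(U)\) is an affine function of \(s\). It has a maximum at the interior point \(s=l-\alpha_i\), and is therefore constant. We take \(s=0\); then \(\alpha_i=l\le\alpha_i'<l+1\).

\medskip\noindent\textbf{Step 3.} \emph{The lowest layers are small on average.}
Let \(E_i\) be the set of points of \(S\) whose \(i\)th rank is \(\lfloor\alpha_i\rfloor\). Omit the \(i\)th coordinate of \(E_i\), \(\rho\), \(U\) and \(U'\). This gives a ranked set and a \(\tau\)-pair in dimension \(d-1\). Let \(c_i\) and \(y_i^{d-1}\) be the resulting values of \(C(U)\) and \(V(U')\). By induction,
\begin{equation}\label{eq:induction}
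c_i\le H_{d-1}(y_i+\tau).
\end{equation}
For small \(\varepsilon>0\), raising \(\alpha_i'\) by \(\varepsilon\) lowers \(V(U')\) by exactly \(\varepsilon y_i^{d-1}\), by \eqref{eq:V} and Step~2.

Raise all the \(\alpha_i'\) by \(\varepsilon\) and keep \(U\) fixed. We obtain a \((\tau+\varepsilon)\)-pair. Since \(\Psi\) cannot increase and \(y+\tau>1\),
\[
\Bigl(y^d-\varepsilon\sum_iy_i^{d-1}+O(\varepsilon^2)\Bigr)^{1/d}+\varepsilon\ge y.
\]
Letting \(\varepsilon\to0\) gives
\begin{equation}\label{eq:average}
\sum_{i=1}^dy_i^{d-1}\le dy^{d-1}.
\end{equation}

\medskip\noindent\textbf{Step 4.} \emph{Each lowest layer is large.}
Fix \(i\), and raise both \(\alpha_i\) and \(\alpha_i'\) by \(\varepsilon\). The set \(S(U,\bth)\) changes only for \(\theta_i\) in an interval of length \(\varepsilon\), where it loses its points in \(E_i\). A lost cube has its lower facet in \(E_i\), and this facet determines it because \(d\ge2\). So \(C(U)\) drops by at most \(\varepsilon c_i\). The choice of \(U\) forces \(\Psi\) to decrease strictly, whence
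\[
\kappa\Bigl(H_d(y+\tau)-H_d\bigl((y^d-\varepsilon y_i^{d-1})^{1/d}+\tau\bigr)\Bigr)<\varepsilon c_i.
\]
In particular \(c_i>0\), so \(y_i>0\) by \eqref{eq:induction}. Divide by \(\varepsilon\) and let \(\varepsilon\to0\). With \eqref{eq:H} and \eqref{eq:induction}, this yields \(\kappa g_\tau(y)\le g_\tau(y_i)\), where
\[
g_\tau(s)=\frac{H_{d-1}(s+\tau)}{s^{d-1}}=\sum_{j\ge1}\Bigl(1-\frac{j-\tau}s\Bigr)_+^{d-1}.
\]
The function \(g_\tau\) is nondecreasing, \(g_\tau(y)>0\), and \(\kappa>1\). Hence \(y_i>y\) for every \(i\), contradicting \eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
\emph{The bound.} Rank \(S\) so that the smallest rank in each direction is \(0\), and let \(U=[0,R]^d\), where the integer \(R\) exceeds all ranks. Then \(V(U)=|S|\) and \(C(U)=c(S)\). Proposition~\ref{prop:pair} with \(U'=U\) gives \(c(S)\le H_d(|S|^{1/d})\). The grid \(\{1,\ldots,n\}^d\) contains \((n-j)^d\) cubes of side \(j\) for \(1\le j<n\), and so attains \(H_d(n)\).

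\smallskip\noindent\emph{Extremal sets.} Let \(d,n\ge2\), \(|S|=n^d\) and \(c(S)=H_d(n)\). Let \(E_i\) be the lowest layer of \(S\) in direction \(i\), and let \(k(\bp)\) be the number of these layers containing \(\bp\). Put
\[
f(\tau)=V([\tau,R]^d)=\sum_{\bp\in S}(1-\tau)^{k(\bp)},\qquad
f_i(\tau)=\sum_{\bp\in E_i}(1-\tau)^{k(\bp)-1},
\]
so that \(-f'=\sum_if_i\). Proposition~\ref{prop:pair} gives \(f(\tau)\ge(n-\tau)^d\) on \([0,1]\), with equality at \(0\). Therefore \(\sum_i|E_i|=-f'(0)\le dn^{d-1}\).

Let \(b_i\) be the number of cubes of \(S\) meeting \(E_i\). Raise the \(i\)th lower endpoint of \(U\) to \(\varepsilon\) and apply the proposition with \(\tau=0\). We get \(H_d(n)-\varepsilon b_i\le H_d((n^d-\varepsilon|E_i|)^{1/d})\), and hence
\[
|E_i|\,g_0(n)\le b_i\le c(E_i)\le|E_i|\,g_0\bigl(|E_i|^{1/(d-1)}\bigr).
\]
As \(g_0\) is nondecreasing, and strictly increasing on \([1,\infty)\), this forces \(|E_i|\ge n^{d-1}\). So equality holds throughout: \(|E_i|=n^{d-1}\), \(c(E_i)=H_{d-1}(n)\), and each \((d-1)\)-dimensional cube in \(E_i\) is a facet of a cube in \(S\).

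The proposition applied to \(E_i\) now gives \(f_i(\tau)\ge(n-\tau)^{d-1}\). Integrating, we find \(f(\tau)\le(n-\tau)^d\), so \(f(\tau)=(n-\tau)^d\). Since \(f\) has degree \(d\), the lowest corner of the bounding box of \(S\) lies in \(S\). By reflection, these conclusions hold for all corners and all \(2d\) extreme layers. We finish by induction on \(d\).

\noindent\textbf{Case i.} \(d=2\). Put the lowest corner at the origin, and let \(A\times\{0\}\) be the bottom row. The squares on the pairs \(\{0,a\}\subseteq A\) show that the left column is \(\{0\}\times A\). For \(a<a'\) in \(A\), the points \((a',a'-a)\) and \((a'-a,a')\) thus lie in \(S\). There are \((n-1)^2=f(1)\) such points, so they are all the points of \(S\) with positive coordinates. In particular, \((x,y)\in S\) and \(x\ge y>0\) imply \(x-y\in A\).

Let \(\delta\) be the smallest gap in \(A\), with \(a,a+\delta\in A\). Then \((a,\delta)\in S\). If \(a>0\), then \(a\ge\delta\), and so \(a-\delta\in A\). Repeating this extends the progression down to \(0\), and by reflection it extends up to \(\max A\). Hence \(A\) is an arithmetic progression and \(S=A\times A\).

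\noindent\textbf{Case ii.} \(d\ge3\). By induction each extreme layer is a grid, and it contains the corners of a facet of the bounding box. So this box has equal sides, and we may take it to be \([0,n-1]^d\). For \(1\le j\le n/2\), the cubes of side \(j\) in \(\{0,\ldots,n-1\}^{d-1}\) cover all its points. They extend into \(S\) from both the bottom and the top layer. Thus \(S\) contains full grid layers at the heights \(j\) and \(n-1-j\) for \(0\le j\le n/2\), and \(S=\{0,\ldots,n-1\}^d\).
\end{proof}

\section{Regular triangulations and the second-order term}\label{sec:second}

Let \(d\ge2\); implied constants may depend on \(X\). If \(M=\sum_{i=j}^k\binom{n_i}i\) with \(n_k>\cdots>n_j\ge j\ge1\), the Kruskal--Katona function is \(K_k(M)=\sum_{i=j}^k\binom{n_i}{i+1}\), with \(K_k(0)=0\). It satisfies
\begin{equation}\label{eq:Krough}
K_k(M)=\frac{(k!)^{1/k}}{k+1}M^{1+1/k}+O(M).
\end{equation}
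We use two results of Mou.

\begin{theorem}[{\cite[Theorems~2.4 and~3.4]{Mou}}]\label{thm:known}\leavevmode
\begin{enumerate}
\item A nondegenerate \(k\)-simplex \(\Delta\) has \(F_\Delta(M)=K_k(M)\). If \(\Delta\) is unimodular, \(s\ge0\) is an integer and \(M\le\binom{s+k}k\), this value is attained by a set of lattice points of \(s\Delta\).
\item If \(X\) has a regular triangulation with \(e\) maximal simplices, then \(F_X(M)\le\gamma M^{1+1/d}+O(M)\).
\end{enumerate}
\end{theorem}

The function \(\psi\) is Lipschitz and \(1\)-periodic. It is concave on \([0,1]\) and vanishes at \(0\) and \(1\). For \(a,b\in[0,1]\), concavity shows that \(\psi(a)+\psi(b)\) does not increase when \(a\) and \(b\) are moved apart, with their sum fixed, until one of them is \(0\) or \(1\). Hence
\begin{equation}\label{eq:subadditive}
\psi(a+b)\le\psi(a)+\psi(b)\qquad(a,b\in\R).
\end{equation}

\begin{lemma}\label{lem:expansion}
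Let \(M_1,\ldots,M_e\) be integers with sum \(N\) and \(M_i=N/e+O(N^{1-1/d})\). Then
\[
\sum_iK_d(M_i)\le G(N)+O(N^{1-1/d}).
\]
If \(M_i=\binom{n_i}d\) for integers \(n_i\), then \(\sum_iK_d(M_i)=G(N)+O(N^{1-1/d})\) and \(\sigma(N)=\sum_in_i+O(N^{-1/d})\).
\end{lemma}
\begin{proof}
Write a large integer \(M\) as \(\binom nd+\theta\binom n{d-1}\) with \(n\in\Z\) and \(0\le\theta<1\). The definition of \(K_d\) and \eqref{eq:Krough} give
\[
K_d(M)=\binom n{d+1}+K_{d-1}\Bigl(\theta\binom n{d-1}\Bigr)
=\binom n{d+1}+\theta^{d/(d-1)}\binom nd+O(n^{d-1}).
\]
For \(y=n+\theta\), linear interpolation gives
\[
\binom yd=M+O(n^{d-2}),\qquad
\binom y{d+1}=\binom n{d+1}+\theta\binom nd+O(n^{d-1}).
\]
Since \(d!\binom yd=(y-\frac{d-1}2)^d+O(n^{d-2})\), we have \(y=\eta(M)+O(1/n)\), where \(\eta(M)=(d!M)^{1/d}+\frac{d-1}2\). Using \(\binom y{d+1}=\binom yd\frac{y-d}{d+1}\), we obtain
\begin{equation}\label{eq:Kfine}
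K_d(M)=M\left(\frac{(d!M)^{1/d}}{d+1}-\frac12-\psi(\eta(M))\right)+O(M^{1-1/d}).
\end{equation}

Expand about \(N/e\). The linear terms cancel, so
\[
\sum_iM_i^{1+1/d}=e(N/e)^{1+1/d}+O(N^{1-1/d}),\qquad
\sum_i\eta(M_i)=\sigma(N)+O(N^{-1/d}).
\]
Summing \eqref{eq:Kfine} therefore gives
\[
\sum_iK_d(M_i)=\gamma N^{1+1/d}-\frac N2-\frac Ne\sum_i\psi(\eta(M_i))+O(N^{1-1/d}).
\]
The first assertion follows from \eqref{eq:subadditive}. If \(M_i=\binom{n_i}d\), then \(\eta(M_i)=n_i+O(N^{-1/d})\), which gives the other two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
\emph{Upper bound.} Let \(|S|=N\), and let \(L\) be a large constant depending on \(X\).

\noindent\textbf{Case i.} Some hyperplane \(\Pi\) contains at least \(LN^{1-1/d}\) points of \(S\).
For each \(\bx\in X\), choose \(\bx'\in X\) with \(\bx'-\bx\) not parallel to \(\Pi\). A copy with \(\bt+\lambda\bx\in\Pi\) is determined by the point \(\bt+\lambda\bx'\in S\). So at most \(|X|N\) copies meet \(\Pi\). By Theorem~\ref{thm:known}(ii) applied to \(S\setminus\Pi\), the total number of copies is at most
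\[
\gamma N^{1/d}(N-LN^{1-1/d})+O(N)=\gamma N^{1+1/d}-\gamma LN+O(N),
\]
with an implied constant independent of \(L\). For large \(L\) this is at most \(G(N)\).

\noindent\textbf{Case ii.} There is no such hyperplane.
Let \(\Delta_1,\ldots,\Delta_e\) be the maximal simplices, and let \(\ell_i(\bx)=\bu_i\cdot\bx+b_i\) interpolate \(w\) on \(\Delta_i\). By regularity, \(\ell_i\ge\ell_j\) at the vertices of \(\Delta_i\). For \(i\ne j\), the difference \(\ell_i-\ell_j\) takes both signs on \(X\), so \(\bu_i\ne\bu_j\).

Following \cite{Mou}, choose \(h_1,\ldots,h_e\) to minimize
\[
\sum_{\bp\in S}\max_i(\bu_i\cdot\bp+h_i)-\frac Ne\sum_ih_i.
\]
A minimum exists because the expression is unchanged by a common shift of the \(h_i\) and tends to infinity with \(\max h_i-\min h_i\). Lowering \(h_i\) slightly shows that at most \(N/e\) points have \(i\) as their unique maximizing index. The points with a tie lie on \(\binom e2\) hyperplanes, so there are \(O(N^{1-1/d})\) of them. Let \(S_i\) consist of the points whose smallest maximizing index is \(i\). These sets partition \(S\), and \(|S_i|\le N/e+O(N^{1-1/d})\). Hence \(|S_i|=N/e+O(N^{1-1/d})\).

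Given a copy \((\bt,\lambda)\), let \(i\) be the smallest index maximizing \(q_i=\bu_i\cdot\bt+h_i-\lambda b_i\). For every \(j\),
\[
\bu_j\cdot(\bt+\lambda\bx)+h_j=q_j+\lambda\ell_j(\bx).
\]
If \(\bx\) is a vertex of \(\Delta_i\), then \(i\) is also the smallest index maximizing this quantity. Thus \((\bt,\lambda)\) is a copy of \(\Delta_i\) in \(S_i\). By Theorem~\ref{thm:known}(i), there are at most \(\sum_iK_d(|S_i|)\) copies of \(X\), and Lemma~\ref{lem:expansion} completes the upper bound.

\smallskip\noindent\emph{Proof of (i).}
Put \(N_m=|mQ\cap\Lambda|\). By Stanley's nonnegativity theorem~\cite{StanleyDec}, there are integers \(0\le a_1,\ldots,a_e\le d\) with \(N_m=\sum_i\binom{m+a_i}d\) for all \(m\ge0\). Each \(\lambda\in\{1,\ldots,m\}\) and \(\bt\in(m-\lambda)Q\cap\Lambda\) give a copy in \(mQ\cap\Lambda\). The number of these is
\[
\sum_{j=0}^{m-1}N_j=\sum_i\binom{m+a_i}{d+1}=\sum_iK_d\Bigl(\binom{m+a_i}d\Bigr)=G(N_m)+O(m^{d-1}),
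\]
by Lemma~\ref{lem:expansion}. The lemma also shows that \(\sigma(N_m)\) is within \(O(1/m)\) of an integer.

\smallskip\noindent\emph{Proof of (ii).}
The given facet \(\Gamma\) belongs to the triangulation, so it is a unimodular simplex. Take the origin at one of its vertices. Let \(\phi\) be the linear form with \(\phi(\Lambda)=\Z\), \(\phi=0\) on \(\Gamma\), and \(\phi\le0\) on \(Q\). Let \(Q^+\) be the polyhedron defined by the other facet inequalities of \(Q\). The barycenter \(\mathbf b\) of \(\Gamma\) is interior to \(Q^+\). Choose \(\bu\in\Lambda\) with \(\phi(\bu)=1\). For a fixed large multiple \(k\) of \(d\), the point \(\bv=k\mathbf b+\bu\) lies in \(kQ^+\cap\Lambda\), and \(\phi(\bv)=1\).

For large \(m\) and \(0\le j\le e+1\), put
\[
Q_j=j\bv+(m-jk)Q,\qquad T_j=(j\bv+(m-jk)\Gamma)\cap\Lambda.
\]
Convexity of \(Q^+\) gives \(Q_j\cap\{\phi\le j-1\}\subseteq Q_{j-1}\) for \(j\ge1\). Hence \(Q_j\cap\Lambda\) is contained in the disjoint union \((Q_0\cap\Lambda)\cup T_1\cup\cdots\cup T_j\). A copy \((\bt,\lambda)\) of \(\Gamma\) in \(T_j\) has \(\lambda\in\Z\) and \(\bt\in(j\bv+(m-jk-\lambda)\Gamma)\cap\Lambda\). So \(\bt+\lambda X\subseteq Q_j\cap\Lambda\), and its points outside \(T_j\) lie in \(Q_{j-1}\). Starting from \(Q_0\cap\Lambda\), fill \(T_1,T_2,\ldots\) in turn. By Theorem~\ref{thm:known}(i), a suitable choice of \(r\) points in the current layer creates \(K_{d-1}(r)\) new copies of \(X\).

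Let \(W=m^{d-1}/(d-1)!\). Then \(|T_j|=W+O(m^{d-2})\) and \(N_{m+1}-N_m=eW+O(m^{d-2})\). Any \(N\) with \(N_m\le N<N_{m+1}\) is therefore reached after \(j\le e\) full layers and a fraction \(\theta\in[0,1)\) of the next. By \eqref{eq:Krough}, the number of new copies is
\begin{equation}\label{eq:new}
\bigl(j+\theta^{d/(d-1)}\bigr)\frac{m^d}{d!}+O(m^{d-1}).
\end{equation}
On the other hand, \(N-N_m=(j+\theta)W+O(m^{d-2})\). Between \(N_m\) and \(N\), the derivative of \(\gamma N^{1+1/d}\) is \(m/d+O(1)\), and that of \(\sigma\) is \((1+O(1/m))/W\). Thus \(\sigma(N)\) is within \(O(1/m)\) of \(\theta\) modulo one, and
\[
G(N)-G(N_m)=\bigl(j+\theta-\psi(\theta)\bigr)\frac{m^d}{d!}+O(m^{d-1}).
\]
This agrees with \eqref{eq:new}. Together with the count in (i), it gives the required lower bound.
\end{proof}

\section{Order polytopes without effective barcodes}

We need only one property of barcodes. By \cite[Theorem~1.2 and (4.5)]{Mou}, every barcode \(a\) of a \(d\)-element poset \(P\) satisfies
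\begin{equation}\label{eq:barcode}
B_a(\Omega_P^\circ(n)+r)\le\widehat\Omega_P^\circ(n)+K_{d-1}(r)\qquad(n,r\ge0).
\end{equation}
For \(P=\Ant_2\sqcup\Ch_k\), we have \(\Omega_P^\circ(n)=n^2\binom nk\), and \(O(P)\) is the product of a square and a \(k\)-simplex.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let \(k=4\). The polytope \(O(P)\) has \(20\) vertices, so \(F_P(20)\ge1\). But \(\Omega_P^\circ(4)=16\) and \(\widehat\Omega_P^\circ(4)=0\), so \eqref{eq:barcode} gives \(B_a(20)\le K_5(4)=0\) for every barcode \(a\).

Now let \(k=6\). Let \(A_n\) be the set of integer points \((x,y,z_1,\ldots,z_6)\) with
\[
1\le x,y\le n-3,\qquad 1\le z_1<\cdots<z_6\le n+1
\]
that satisfy at least one of the conditions
\[
y\ge2,\qquad x\ge5,\qquad x\ge4\text{ and }z_1\ge2.
\]
Each condition persists when coordinates are increased. Hence \(\bt+\lambda\bv\in A_n\) whenever \(\lambda\in\{1,\ldots,n\}\), \(\bt\in A_{n-\lambda}\), and \(\bv\) is a vertex of \(O(P)\). So \(A_n\) contains at least \(\sum_{q=0}^{n-1}|A_q|\) copies.

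For \(q\ge7\),
\[
|A_q|=\bigl((q-3)^2-3\bigr)\binom{q+1}6-\binom q5
=\frac{q^2(q-5)}6\binom q5=\Omega_P^\circ(q).
\]
For \(q\le4\), both \(|A_q|\) and \(\Omega_P^\circ(q)\) vanish. Finally, \(|A_5|=2\) and \(|A_6|=42\), whereas \(\Omega_P^\circ(5)=0\) and \(\Omega_P^\circ(6)=36\). Thus, for \(n\ge7\), the set \(A_n\) has \(\Omega_P^\circ(n)\) points and contains at least \(\widehat\Omega_P^\circ(n)+8\) copies.
\end{proof}

\end{document}
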